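# Optimal Hyperfinite-Dimensional Representations of Canonical Commutation Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamashita represented the canonical commutation relations of countably many degrees of freedom by hyperfinite matrices, with infinitesimal errors, on the vectors of finite particle number. This paper finds the optimal form of that result in two respects. In any infinite dimension $d$, the relations can hold *exactly* on a subspace of codimension at most $c$ if and only if $\log c/\log d\approx1$. With infinitesimal errors, $\nu$ degrees of freedom can be represented if and only if $(\log\nu)/d\approx0$. The first criterion rests on an inequality for arbitrary complex $d\times d$ matrices: the error in some relation of $n$ degrees of freedom has rank at least $10^{-5}n^{-6}d^{1-2/n}$. The exponent is nearly sharp. We construct non-hermitian matrices with errors of rank $O_n(d^{1-2/(n+1)})$, whereas truncated Fock space gives order $d^{1-1/n}$.

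## I. INTRODUCTION

A commutator of matrices has trace zero, so the canonical commutation relations (CCR)

$$[a_k,a_l^\dagger]=\delta_{kl},\qquad [a_k,a_l]=[a_k^\dagger,a_l^\dagger]=0\tag{1}$$

have no solution in finite dimension, nor in the hyperfinite dimensions of nonstandard analysis (see the Appendix). They can hold only on a part of the space.

Yamashita¹ constructed such partial solutions for countably many degrees of freedom, using $\nu$ parafermi oscillators of infinite order $p$ in dimension $2^{p\nu}$ (Theorem 5.3 of Ref. 1). Those operators satisfy $[\beta_k,\beta_k^\dagger]=1-2N_k/p$, where $N_k$ is the number operator of the $k$th mode. Thus the relation is exact only where that mode is empty. Other nonstandard constructions are due to Kelemen and Robinson², Ojima and Ozawa³, and Yamashita and Ozawa⁴.

We ask how many degrees of freedom fit into a given dimension, and on how large a subspace (1) can be exact. The first definition is that of Ref. 1, with a more general index set.

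*Definition 1.1:* Let $a_k$ $(k\in I)$ be internal $d\times d$ matrices. Here either $I=\mathbf N$, or $I=\{1,\dots,\nu\}$ with $\nu\in{}^\star\mathbf N$ and the family is internal. Let $S\subset{}^\star\mathbf C^d$ be a set of vectors of finite norm which contains a unit vector and is closed under finite linear combinations with finite coefficients. We call $(a_k,S)$ a *representation of CCR* if $S$ is invariant under all $a_k,a_k^\dagger$ and (1) holds on each vector of $S$ up to an error of infinitesimal norm.

It has a *unique vacuum* if there is a unit vector $\Omega\in S$ with all $a_k\Omega=0$, and every unit vector $\xi\in S$ with all $a_k\xi\approx0$ satisfies $|\langle\xi,\Omega\rangle|\approx1$.

*Definition 1.2:* An *exact domain* of matrices $a_k$ is a subspace on which (1) holds with equality. In the hyperfinite case it is required to be internal.

*Definition 1.3:* The *defect* of $d\times d$ matrices $x_1,y_1,\dots,x_n,y_n$ is the largest rank among

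$$[y_j,x_k]-\delta_{jk},\qquad[x_j,x_k],\qquad[y_j,y_k].$$

Let $r_n(d)$ be the least defect of any such complex matrices.

The trace shows that $r_n(d)\ge1$. Taking $x_j=a_j^\dagger$ and $y_j=a_j$, we see that every exact domain has codimension at least $r_n(d)$.

The truncated oscillator⁵ gives $r_1(d)=1$, and the pairs of defect one form the Calogero–Moser spaces⁶. Truncation also gives $r_n(d)=O_n(d^{1-1/n})$. Solutions up to small rank are studied in the theory of linear sofic algebras⁷˒⁸˒⁹, where the Weyl algebra is a basic example. D'Adderio¹⁰ computed its isoperimetric profile, which concerns subspaces of the algebra itself. Arbitrary matrices, however, are not given as truncations of a true representation. We know of no earlier lower bound for $r_n(d)$ that grows with $d$, and of no upper bound better in order than truncation. We prove

$$10^{-5}n^{-6}\,d^{1-2/n}\ \le\ r_n(d)\ \le\ C_n\,d^{1-2/(n+1)}.\tag{2}$$

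Section II determines the possible numbers of degrees of freedom. Section III proves the upper bound in (2) and shows that finite codimension requires $n=1$. Section IV prepares three algebraic lemmas. Section V proves the lower bound and the main theorem, Theorem 5.3, which determines the possible codimensions for countably many degrees of freedom.

We use the following notation.

(i) ${}^\star$ denotes nonstandard extension, and $\approx$ an infinitesimal difference.

(ii) $\mathcal A$ is the Weyl algebra of polynomial differential operators in $t_1,\dots,t_n$.

(iii) $\mathcal A_D$ is the span of the monomials $t^\beta\partial^\gamma$ of total degree at most $D$. It contains $1$ and has dimension $\binom{D+2n}{2n}$.

## II. TRUNCATED OSCILLATORS

We first record what the familiar truncation of Fock space gives in an arbitrary dimension.

*Lemma 2.1:* For all $n,d\ge1$ there are $d\times d$ matrices $a_1,\dots,a_n$ with an exact domain $W$ of codimension at most $2n\,d^{1-1/n}$. Here $W$ is the span of the number states with fewer than $L$ quanta, where $L>d^{1/n}-2$, and $a_k,a_k^\dagger$ act on $W$ as in Fock space.

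*Proof:* For $n=1$, use the oscillator with $d$ levels and $L=d-1$. For $n\ge2$, choose $L$ with

$$\binom{L+n}{n}\le d<\binom{L+1+n}{n}.$$

The right side is at most $(L+2)^n$, so $L+n\ge L+2>d^{1/n}$.

Take $d$ number states, consisting of all those with at most $L$ quanta and some with $L+1$. Their span is invariant under the annihilation operators. Let $a_k$ be the restrictions. They commute, hence so do their adjoints, and $[a_k,a_l^\dagger]=\delta_{kl}$ on $W$. Finally,

$$\frac{\dim W}{d}\ge\frac{L(L+1)}{(L+n)(L+n+1)}\ge1-\frac{2n}{L+n}.$$

Q.E.D.

In the parafermi representation, $\nu/\log d\approx0$. Far more modes fit if we superpose many assignments of the modes to a small set of oscillators. This device resembles quantum fingerprinting¹¹. The analogous packing problem for qubits was studied by Chao, Reichardt, Sutherland and Vidick¹². The converse below uses a rank argument of Alon¹³.

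**Theorem 2.2:** Let $d$ be infinite and $1\le\nu\in{}^\star\mathbf N$. A representation of CCR on ${}^\star\mathbf C^d$ with index set $\{1,\dots,\nu\}$ exists if and only if $(\log\nu)/d\approx0$. In that case it can be chosen with a unique vacuum.

*Proof:* Suppose $(\log\nu)/d\approx0$. By overspill there is an infinite $\mu$ such that $J=\lceil\mu^2\log(2\nu)\rceil$ satisfies $J\mu^\mu\le d$.

Choose maps $h_1,\dots,h_J:\{1,\dots,\nu\}\to\{1,\dots,\mu\}$ independently and uniformly. For $k\ne l$, Hoeffding's inequality bounds the probability that $h_s(k)=h_s(l)$ for at least $2J/\mu$ values of $s$ by $e^{-2J/\mu^2}\le(2\nu)^{-2}$. By the union bound and transfer, there is an internal choice for which this happens to no pair.

Let $b_1,\dots,b_\mu$ be the truncated annihilation operators of the factors of $K=({}^\star\mathbf C^\mu)^{\otimes\mu}$. On $K^{\oplus J}$ put

$$a_k=\bigoplus_{s=1}^Jb_{h_s(k)},\qquad\Omega=J^{-1/2}(|0\rangle,\dots,|0\rangle),$$

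and extend by zero to dimension $d$. Let $S$ consist of the vectors $p\Omega$, where $p$ is a finite combination, with finite coefficients, of finite words in the $a_k,a_k^\dagger$. This set is invariant.

Fix such a $p$. The components of $J^{1/2}p\Omega$ have norms below a finite bound independent of $s$. For all but an infinitesimal fraction of the indices $s$, the map $h_s$ is injective on the finitely many modes occurring in $p$. For these $s$, the component is the Fock space vector $p|0\rangle$ with its modes relabelled. Hence

$$\|p\Omega\|\approx\|p|0\rangle\|_{\rm Fock}.\tag{3}$$

Applying (3) to $([a_k,a_l^\dagger]-\delta_{kl})p$, and likewise to the other relations, shows that $(a_k,S)$ is a representation.

If all $a_kp\Omega\approx0$, then all $a_kp|0\rangle\approx0$. Since $p|0\rangle$ is a finite combination of number states, $p|0\rangle\approx\lambda|0\rangle$ for some finite $\lambda$. Then (3), applied to $p-\lambda$, gives $p\Omega\approx\lambda\Omega$. So the vacuum is unique.

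Conversely, take any representation and a unit vector $\xi\in S$. The internal matrix

$$G_{kl}=\langle a_k^\dagger\xi,a_l^\dagger\xi\rangle-\langle a_l\xi,a_k\xi\rangle\approx\delta_{kl}$$

has rank at most $2d$. Divide each row by its diagonal entry. The other entries are then bounded in modulus by a single infinitesimal $\epsilon>0$.

Suppose $(\log\nu)/d\not\approx0$. After discarding modes, we may assume that this ratio is finite and still not infinitesimal. Put $q=\lfloor\log\nu/\log(1/\epsilon)\rfloor+1$, so that $q/d\approx0$ and $\nu\epsilon^q<1$. The matrix with entries $G_{kl}^q$ is diagonally dominant, so it has rank $\nu$. Its rows lie in the span of the entrywise products of $q$ vectors from a basis of the row space of $G$. Thus $\nu\le\binom{2d+q}{q}$, and

$$\frac{\log\nu}{d}\le\frac qd\log\Big(e\big(1+\tfrac{2d}q\big)\Big)\approx0,$$

a contradiction. Q.E.D.

## III. FINITELY MANY DEGREES OF FREEDOM

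Truncation does not minimize the defect. We glue many oscillators to many oscillators of the opposite type, so that most of their boundary errors cancel. The model is Wilson's description⁶ of the torus-fixed points of the Calogero–Moser spaces, which is the case of one degree of freedom.

Fix integers $n\ge2$ and $\rho\ge1$. For $\alpha\in\mathbf Z^n$ write

$$\alpha^+=\max_j\alpha_j,\qquad\alpha^-=\min_j\alpha_j,\qquad w(\alpha)=\alpha^++\alpha^-.$$

Let $1_j$ be the $j$th unit vector. Adding $\pm1_j$ changes $w$ by at most one, since it cannot change both the maximum and the minimum.

Let $M^+_\alpha$ have the basis $e_{k,\alpha}$ with $1\le k\le\rho$ and $k>\alpha^+$. Let $M^-_\alpha$ have the basis $f_{l,\alpha}$ with $-\rho<l\le0$ and $l\le\alpha^-$. Symbols outside these ranges mean zero. On $M^\pm=\bigoplus_\alpha M^\pm_\alpha$ put

$$x_je_{k,\alpha}=e_{k,\alpha+1_j},\qquad y_je_{k,\alpha}=(\alpha_j-k)e_{k,\alpha-1_j},$$

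$$x_jf_{l,\alpha}=f_{l,\alpha+1_j},\qquad y_jf_{l,\alpha}=(\alpha_j-l)f_{l,\alpha-1_j}.$$

All the relations hold exactly. Indeed, for fixed $k$ this is the action of $t_j,\partial_j$ on $(\mathbf C[t,t^{-1}]/\mathbf C[t])^{\otimes n}$, and for fixed $l$ it is their action on $\mathbf C[t]^{\otimes n}$. Define $C:M^-\to M^+$ by

$$Cf_{l,\alpha}=\sum_k\frac{e_{k,\alpha}}{k-l}.$$

*Lemma 3.1:* We have $Cx_j=x_jC$, and $Cy_j-y_jC$ has rank at most one on each $M^-_\alpha$. If $w(\alpha)<0$, then $C:M_\alpha^-\to M_\alpha^+$ is injective, with cokernel of dimension at most $|w(\alpha)|$.

*Proof:* The first identity is immediate. In the sum for $y_jCf_{l,\alpha}$ we may let $k$ run over all indices of $M^+_{\alpha-1_j}$. The only possible additional index is $k=\alpha_j$, whose coefficient vanishes. Therefore

$$(Cy_j-y_jC)f_{l,\alpha}=\sum_k\frac{(\alpha_j-l)-(\alpha_j-k)}{k-l}\,e_{k,\alpha-1_j}=\sum_ke_{k,\alpha-1_j},$$

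which is independent of $l$.

The dimensions of $M^-_\alpha$ and $M^+_\alpha$ are the points of $[0,\rho]$ nearest to $\rho+\alpha^-$ and $\rho-\alpha^+$, respectively. The last two numbers differ by $w(\alpha)$. The final assertion follows because a Cauchy matrix has full rank. Q.E.D.

**Theorem 3.2:** For every $n$ there is a constant $C_n$ such that $r_n(d)\le C_nd^{1-2/(n+1)}$ for all $d$.

*Proof:* Since $r_1(d)=1$, assume $n\ge2$. If $w(\alpha)<0$, put $V_\alpha=M^-_\alpha$ and $\phi_\alpha=C$. Otherwise put $V_\alpha=M^+_\alpha$ and $\phi_\alpha=1$. Let $\psi_\alpha$ be a left inverse of the injection $\phi_\alpha:V_\alpha\to M^+_\alpha$. We have $\dim V_\alpha=\max(\rho-\|\alpha\|_\infty,0)$, so $V=\bigoplus V_\alpha$ has dimension

$$d_\rho=\sum_{k=1}^\rho(2k-1)^n\ge\frac{\rho^{n+1}}{n+1}.$$

Let $X$ be one of the $x_j,y_j$, taking the index $\alpha$ to $\beta$. Define $\tilde X:V_\alpha\to V_\beta$ to be $X$ if both $w(\alpha)$ and $w(\beta)$ are negative, and $\psi_\beta X\phi_\alpha$ otherwise. Then

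$$\operatorname{rank}(\phi_\beta\tilde X-X\phi_\alpha)\le1.\tag{4}$$

In the first case this is Lemma 3.1. In the second case $w(\beta)\ge-1$, so $\phi_\beta\psi_\beta-1$ has rank at most one.

If $|w(\alpha)|\ge3$, then $w$ has constant sign within two steps of $\alpha$. The relations on $V_\alpha$ are then computed entirely in $M^+$ or entirely in $M^-$, and are exact. For any other $\alpha$, apply (4) twice to each of the two products in a commutator. Since $\phi$ is injective, the error of each relation has rank at most $4$ on $V_\alpha$.

At most $5n^2(2\rho)^{n-1}$ indices satisfy $\|\alpha\|_\infty<\rho$ and $|w(\alpha)|\le2$. To see this, choose distinct positions for a maximal and a minimal coordinate, and note that the former leaves five values for the latter. The defect is thus at most $20n^2(2\rho)^{n-1}$.

For general $d$, take the largest $\rho$ with $d_\rho\le d$. Fill the remaining dimension, which is less than $(2\rho+1)^n$, with the matrices of Lemma 2.1. This adds at most $2n(2\rho+1)^{n-1}$ to the defect. Since $\rho\le((n+1)d)^{1/(n+1)}$, the theorem follows. Q.E.D.

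These matrices are not required to satisfy $y_j=x_j^\dagger$. For adjoint pairs, Lemma 2.1 remains our best upper bound.

The lower bound in (2) says nothing when $n=2$. That case has a separate obstruction, modelled on the deformation invariance of the second Chern number.

*Proposition 3.3:* For each $c\in\mathbf N$, only finitely many dimensions $d$ admit matrices $a_1,a_2$ with an exact domain of codimension $c$. Hence, in infinite hyperfinite dimension, an exact domain of finite codimension is possible only for one degree of freedom.

*Proof:* Write $a_k=(Q_k+iP_k)/\sqrt2$ with $Q_k,P_k$ hermitian, and put $(X_1,\dots,X_4)=(Q_1,P_1,Q_2,P_2)$. Then

$$F_{ij}:=[X_i,X_j]=\omega_{ij}+R_{ij},$$

where the $\omega_{ij}$ are the canonical scalars. The $R_{ij}$ are antihermitian and vanish on the exact domain $W$. So $R_{ij}=\pi R_{ij}\pi$, where $\pi$ is the orthogonal projection onto $W^\perp$.

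Using the Levi-Civita symbol, put $(A,B)=\sum\epsilon^{ijkl}\operatorname{Tr}(A_{ij}B_{kl})$. Cyclicity of the trace gives $(F,F)=(F,\omega)=0$. Hence

$$(R,R)=(\omega,\omega)=-8d.$$

Let $Y_i$ be the compression of $X_i$ to $W^\perp+\sum_jX_jW^\perp$, a space of dimension $m\le5c$. Restrict $R$ and $\pi$ to it, and put $E_{ij}=[Y_i,Y_j]-\omega_{ij}-R_{ij}$. Then

$$R_{ij}=\pi R_{ij}\pi,\qquad E_{ij}\pi=\pi E_{ij}=0,\qquad\sum_{j,k,l}\epsilon^{ijkl}[Y_j,R_{kl}]=0.\tag{5}$$

The last equation is the compressed Jacobi identity.

Regard (5) as defining an algebraic set of tuples $(Y,R,\pi)$ of complex $m\times m$ matrices. Along a differentiable path in this set, $\pi\dot E_{ij}\pi=-\pi E_{ij}\dot\pi=0$. Therefore

$$\frac12\frac{d}{dt}(R,R)=2\sum\epsilon^{ijkl}\operatorname{Tr}\big(\dot Y_i[Y_j,R_{kl}]\big)-(\pi\dot E\pi,R)=0.$$

So $(R,R)$ is constant on each irreducible component. There are finitely many components for each $m\le5c$, hence finitely many values of $d$. The last assertion follows by transfer. Q.E.D.

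## IV. ALMOST INVARIANT SUBSPACES

The first lemma says that a subspace which is almost invariant under the generators of $\mathcal A$ is almost invariant under each element of $\mathcal A_D$. The loss is linear in $D$, however many terms the element has. The proof adapts Petridis's proof¹⁴ of Plünnecke's inequality. Lecouvey¹⁵ gave linear versions of that inequality under commutativity assumptions.

*Lemma 4.1:* Let $\Gamma$ be a finite-dimensional subspace of an $\mathcal A$-module, and put $b=\dim\mathcal A_1\Gamma-\dim\Gamma$. For $D\ge1$ and $f\in\mathcal A_D$, the subspace $\{\gamma\in\Gamma:f\gamma\in\Gamma\}$ has codimension at most $2Db$ in $\Gamma$.

*Proof:* Put $\kappa=1+1/D$ and $\Phi(U)=\dim\mathcal A_1U-\kappa\dim U$. Let $U$ minimize $\Phi$ among the subspaces of $\Gamma$, and put $b'=\dim\mathcal A_1U-\dim U$. From $\Phi(U)\le\Phi(\Gamma)$ we get

$$\dim\Gamma-\dim U\le D(b-b').\tag{6}$$

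In particular $b'\le b$.

List the monomials $t^\beta\partial^\gamma$ as $w_0=1,w_1,\dots$ in order of nondecreasing degree. Put $U_i=\sum_{l\le i}w_lU$. For $i\ge1$ let $U'=\{u\in U:w_iu\in U_{i-1}\}$, so that

$$\dim U_i-\dim U_{i-1}=\dim U-\dim U'.$$

For $X\in\mathcal A_1$, the commutator $[X,w_i]$ has smaller degree than $w_i$. Thus $w_iXu\equiv Xw_iu$ modulo $U_{i-1}$ for $u\in U$. It follows that $w_i$ induces a surjection $\mathcal A_1U\to\mathcal A_1U_i/\mathcal A_1U_{i-1}$ which vanishes on $\mathcal A_1U'$. Using $\Phi(U)\le\Phi(U')$, we obtain

$$\dim\mathcal A_1U_i-\dim\mathcal A_1U_{i-1}\le\dim\mathcal A_1U-\dim\mathcal A_1U'\le\kappa(\dim U-\dim U').$$

So $\Phi(U_i)\le\Phi(U_{i-1})$, and hence $\Phi(\mathcal A_kU)\le\Phi(U)$ for every $k$.

For $s_k=\dim\mathcal A_kU-\dim U$, this reads $s_{k+1}\le\kappa s_k+b'$. Since $s_0=0$,

$$s_D\le Db'(\kappa^D-1)\le2Db'.$$

The subspace $\{u\in U:fu\in U\}$ has codimension at most $s_D$ in $U$. By (6), its codimension in $\Gamma$ is at most $D(b+b')\le2Db$. Q.E.D.

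The second lemma is a special case of the problem of approximating almost invariant operators by invariant ones, treated by Kazhdan and Polishchuk¹⁶ and by Polishchuk and Ryan¹⁷. We claim no priority for it. We need a linear bound, and give a short proof by submodularity, a method also used to find invariant subspaces in Ref. 18.

*Lemma 4.2:* Let $V,B$ be finite-dimensional complex spaces and $F\in\operatorname{End}(V\otimes B)$. Suppose $\operatorname{rank}[F,1\otimes g]\le R$ for every $g\in GL(B)$. Then $\operatorname{rank}(F-Y\otimes1)\le2R$ for some $Y\in\operatorname{End}V$.

*Proof:* Let $\Gamma\subset(V\oplus V)\otimes B$ be the graph of $F$. For subspaces of $(V\oplus V)\otimes B$ put

$$\Delta(E,E')=\dim E+\dim E'-2\dim(E\cap E'),\qquad\Psi(E)=\max_{g\in GL(B)}\Delta(E,g\Gamma).$$

The function $\Psi$ is $GL(B)$-invariant, and $\Psi(\Gamma)\le2R$. For each $g$,

$$\Delta(E+E',g\Gamma)+\Delta(E\cap E',g\Gamma)\le\Delta(E,g\Gamma)+\Delta(E',g\Gamma).$$

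The maximum defining $\Psi$ is attained on a nonempty Zariski open subset of $GL(B)$, and any two such subsets meet. Hence

$$\Psi(E+E')+\Psi(E\cap E')\le\Psi(E)+\Psi(E').$$

The sum of two minimizers of $\Psi$ is therefore a minimizer. So there is a largest minimizer $E$, and it is $GL(B)$-invariant. Consequently $E=K\otimes B$ for some $K\subset V\oplus V$, and $\Delta(E,\Gamma)\le\Psi(E)\le2R$.

Write $K=K_0\oplus K_1$ with $K_0=K\cap(0\oplus V)$. Then $K_1$ lies in the graph of some $Y\in\operatorname{End}V$. Since $K_0\otimes B$ meets $\Gamma$ trivially,

$$\dim(K_0\otimes B)\le\dim E-\dim(E\cap\Gamma).$$

So $\Gamma\cap(K_1\otimes B)$ has codimension at most $\Delta(E,\Gamma)$ in $\Gamma$. It lies in the graphs of both $F$ and $Y\otimes1$. Q.E.D.

From now on, $B\subset\mathbf C[t_1,\dots,t_n]$ is the span of the $t^\alpha$ with $\alpha$ in the box $\{0,\dots,T-1\}^n$. For $f\in\mathcal A$, let $\bar f\in\operatorname{End}B$ be $f$ followed by deletion of the monomials outside the box.

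*Lemma 4.3:* If $0\ne f\in\mathcal A_D$, then $\operatorname{rank}\bar f\ge(1-2D/T)\,T^n$.

*Proof:* We can write $ft^\alpha=\sum_\sigma p_\sigma(\alpha)t^{\alpha+\sigma}$, where $\sum_j|\sigma_j|\le D$ and the $p_\sigma$ are polynomials of degree at most $D$, not all zero. Take the lexicographically largest $\sigma$ with $p_\sigma\ne0$.

By the Schwartz–Zippel lemma, $p_\sigma$ vanishes on at most a fraction $D/T$ of the box. For at most a further fraction $D/T$, the index $\alpha+\sigma$ lies outside the box. For the remaining $\alpha$, the vectors $\bar ft^\alpha$ have distinct leading monomials $t^{\alpha+\sigma}$, so they are independent. Q.E.D.

## V. EXACT DOMAINS FOR INFINITELY MANY DEGREES OF FREEDOM

Let $x_j,y_j$ $(j=1,\dots,n)$ act on $V=\mathbf C^d$ with defect $\epsilon d$, where $0<\epsilon\le1$. Put

$$T=\lceil\epsilon^{-1/2}\rceil,\qquad\theta=2\sqrt\epsilon,$$

so that $T\epsilon\le\theta$ and $1/T\le\theta$. The space $H=V\otimes B$ has dimension $m=dT^n$. An operator on either factor will also denote the corresponding operator on $H$.

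Put $u_j=\bar t_j$ and $v_j=\bar\partial_j$. Let $E_j$ be the projection onto the monomials with $\alpha_j=T-1$, which has rank $m/T$ on $H$. The operators $u_j,v_j$ commute with $u_k,v_k$ for $k\neq j$, and

$$[v_j,u_j]=1-TE_j,\qquad u_jE_j=E_jv_j=0,\qquad u_j^T=v_j^T=0.$$

We first exchange the unknown matrices $x_j,y_j$ with the explicit matrices $u_j,v_j$. An exchange with auxiliary qubits, in operator norm, appears in Ref. 12. Such an exchange enlarges the space, so by itself it gives no bound on $d$. The lemmas of Section IV will let us return to $V$.

*Lemma 5.1:* There is $G\in GL(H)$ such that $Gx_jG^{-1}-u_j$ and $Gy_jG^{-1}-v_j$ have rank at most $4n\theta m$ for every $j$.

*Proof:* Put $A_j=\exp(y_j\otimes u_j)$ and $A'_j=\exp(-x_j\otimes v_j)$. We claim that conjugation acts on the $4n$ operators $x_k,y_k,u_k,v_k$ as follows, with an error of rank at most $\theta m$ for each operator:

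$$A_j:\quad x_j\mapsto x_j+u_j,\qquad v_j\mapsto v_j-y_j,$$

$$A'_j:\quad y_j\mapsto y_j+v_j,\qquad u_j\mapsto u_j-x_j,$$

and all the others are fixed.

Write either exponent as $a\otimes b$. If $z$ is one of the $x_k,y_k$, then $[a,z]=\sigma+R$, where $\sigma$ is the canonical scalar and $R$ has rank at most $\epsilon d$ on $V$. We have

$$e^{a\otimes b}(z\otimes1)e^{-a\otimes b}=z\otimes1+\sigma(1\otimes b)+\sum_{l=1}^{T-1}\frac{\operatorname{ad}_a^{l-1}(R)\otimes b^l}{l!}.$$

The last sum has image in $\big(\sum_{i<T}a^i\operatorname{Im}R\big)\otimes B$, so its rank is at most $T\epsilon m$.

If $z$ is one of the $u_k,v_k$, then $[b,z]=\sigma+R$ with $R$ a multiple of $E_j$. The error is now the finite sum $\sum_{l\ge1}a^l\otimes\operatorname{ad}_b^{l-1}(R)/l!$. Since

$$\operatorname{ad}_{u_j}^{l}(E_j)=(-1)^lE_ju_j^l,\qquad\operatorname{ad}_{v_j}^l(E_j)=v_j^lE_j,$$

it has $E_j$ as a left or right factor. Its rank is at most $m/T$. This proves the claim.

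The three conjugations in $G_j=A_jA'_jA_j$ give

$$x_j\mapsto x_j+u_j\mapsto u_j\mapsto u_j,\qquad y_j\mapsto y_j\mapsto y_j+v_j\mapsto v_j.$$

Conjugation preserves the rank of earlier errors, so each chain has total error of rank at most $4\theta m$. Each operator with index $k\neq j$ is fixed up to rank $3\theta m$. For $G=G_1\cdots G_n$ the total is at most $(3n+1)\theta m$. Q.E.D.

**Theorem 5.2:** For all $n,d\ge1$,

$$r_n(d)\ge10^{-5}n^{-6}d^{1-2/n}.$$

*Proof:* Keep the notation above and put $D=\lfloor2n\,d^{1/n}\rfloor$. Then

$$\dim\mathcal A_D\ge\Big(1+\frac D{2n}\Big)^{2n}>d^2.\tag{7}$$

Let $g\in GL(B)$ and $h=G(1\otimes g)G^{-1}$. This operator commutes with $Gx_jG^{-1}$ and $Gy_jG^{-1}$. By Lemma 5.1, $[h,u_j]$ and $[h,v_j]$ have rank at most $8n\theta m$.

Regard $H$ as a subspace of the $\mathcal A$-module $M=V\otimes\mathbf C[t_1,\dots,t_n]$, and consider

$$\Gamma=\{(\xi,h\xi):\xi\in H\}\subset M\oplus M.$$

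The operator $\partial_j$ keeps $(\xi,h\xi)$ in $\Gamma$ whenever $[h,v_j]\xi=0$. The operator $t_j$ does so whenever $[h,u_j]\xi=E_j\xi=E_jh\xi=0$. Hence

$$\dim\mathcal A_1\Gamma-\dim\Gamma\le n(16n+2)\theta m\le18n^2\theta m.$$

Let $f\in\mathcal A_D$. If $(f\xi,fh\xi)\in\Gamma$, then both components lie in $H$, and $\bar fh\xi=h\bar f\xi$. So Lemma 4.1 gives

$$\operatorname{rank}[G^{-1}\bar fG,\,1\otimes g]=\operatorname{rank}[\bar f,h]\le36n^2D\theta m.$$

This holds for every $g$. By Lemma 4.2, the set

$$Z=\big\{(f,Y)\in\mathcal A_D\times\operatorname{End}V:\ \operatorname{rank}(G^{-1}\bar fG-Y\otimes1)\le72n^2D\theta m\big\}$$

projects onto $\mathcal A_D$.

The matrix in this definition depends linearly on $(f,Y)$, so $Z$ is a closed algebraic cone. By (7), it has an irreducible component of dimension greater than $d^2$. That component is a cone and contains the origin. Its intersection with the $d^2$ hyperplanes defining $Y=0$ therefore has positive dimension. Thus $(f,0)\in Z$ for some $f\ne0$.

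Comparing with Lemma 4.3, we get

$$1-2D\theta\le72n^2D\theta.$$

Hence $1\le74n^2D\theta\le296\,n^3d^{1/n}\sqrt\epsilon$. Since $296^2<10^5$, the defect $\epsilon d$ is at least $10^{-5}n^{-6}d^{1-2/n}$. Q.E.D.

We can now state the main theorem.

**Theorem 5.3:** Let $c,d\in{}^\star\mathbf N$, with $d$ infinite and $1\le c\le d$. The following are equivalent.

(i) There is a representation $(a_k,S)$ $(k\in\mathbf N)$ of CCR on ${}^\star\mathbf C^d$, with a unique vacuum, such that $S$ lies in an exact domain of codimension at most $c$.

(ii) For every $n\in\mathbf N$ there are internal $d\times d$ matrices $x_1,y_1,\dots,x_n,y_n$ of defect at most $c$.

(iii) $\log c/\log d\approx1$.

*Proof:* Taking $x_j=a_j^\dagger$ and $y_j=a_j$ shows that (i) implies (ii).

Assume (ii). The transfer of Theorem 5.2 gives, for every standard $n$,

$$1\ge\frac{\log c}{\log d}\ge1-\frac2n-\frac{\log(10^5n^6)}{\log d}\approx1-\frac2n.$$

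This proves (iii).

Assume (iii). Every standard $n\ge1$ satisfies $2n\,d^{1-1/n}\le c$ and $d^{1/n}\ge n+2$. By overspill, so does some infinite $n$. For this $n$, the transfer of Lemma 2.1 gives matrices $a_1,\dots,a_n$ with an exact domain $W$ of codimension at most $c$. The cutoff $L>n$ is infinite.

Let $S$ consist of the finite combinations, with finite coefficients, of the number states with finitely many quanta, all in modes $k\in\mathbf N$. Then $S\subset W$, and $S$ is invariant under $a_k,a_k^\dagger$ for $k\in\mathbf N$. If $\xi\in S$ and all $a_k\xi\approx0$, then each of the finitely many coefficients of $\xi$ other than that of $|0\rangle$ is infinitesimal. So the vacuum is unique, and (i) holds. Q.E.D.

Thus the errors in Theorem 5.3 of Ref. 1 can be removed in every infinite dimension, on a subspace of codimension at most $d^{1-\eta}$ for any prescribed infinitesimal $\eta>0$. No matrices, hermitian or not and of whatever norm, achieve a standard $\eta>0$.

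Two questions are not settled here. For fixed finite $n$, the exponent of $r_n(d)$ is located only between $1-2/n$ and $1-2/(n+1)$. Also, Theorem 5.2 concerns exact relations, and we do not know whether criterion (iii) remains necessary when errors of infinitesimal norm are allowed on $W$.

## APPENDIX: NONSTANDARD ANALYSIS

We work in a countably saturated nonstandard extension, as described by Hurd and Loeb¹⁹. A number is *finite* if its modulus is below some standard integer, and *infinitesimal* if its modulus is below every positive standard real. A *hyperfinite* set is an internal set in internal bijection with $\{1,\dots,\nu\}$ for some $\nu\in{}^\star\mathbf N$. Three facts were used.

(a) *Transfer.* A bounded first-order statement about standard objects also holds for the corresponding internal objects. In particular, the finite-dimensional results above hold for internal matrices, with internal rank and dimension.

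(b) *Overspill.* An internal subset of ${}^\star\mathbf N$ containing every standard positive integer contains an infinite one.

(c) A nonempty hyperfinite set of hyperreals has a largest element. If all its members are infinitesimal, their moduli therefore have a common infinitesimal bound.

---

¹ H. Yamashita, "Hyperfinite-dimensional representations of canonical commutation relation," J. Math. Phys. 39 (1998); arXiv preprint, June 1997.

² P. J. Kelemen and A. Robinson, "The nonstandard $\lambda{:}\phi^4_2(x){:}$ model. I, II," J. Math. Phys. 13 (1972).

³ I. Ojima and M. Ozawa, "Unitary representations of the hyperfinite Heisenberg group and the logical extension methods in physics," Open Syst. Inf. Dyn. 2, 107–128 (1993).

⁴ H. Yamashita and M. Ozawa, "Nonstandard methods on representations of the canonical commutation relations," RIMS Kôkyûroku 1100, 157–167 (1999).

⁵ D. T. Pegg and S. M. Barnett, "Phase properties of the quantized single-mode electromagnetic field," Phys. Rev. A 39, 1665–1675 (1989).

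⁶ G. Wilson, "Collisions of Calogero–Moser particles and an adelic Grassmannian," Invent. Math. 133, 1–41 (1998).

⁷ G. Arzhantseva and L. Păunescu, "Linear sofic groups and algebras," Trans. Am. Math. Soc. 369, 2285–2310 (2017).

⁸ T. Bauer, G. Blachar and B. Greenfeld, "Rank-stability of polynomial equations," arXiv:2401.04676.

⁹ B. Bachner, "Linear sofic representations of amenable algebras," arXiv:2602.05039.

¹⁰ M. D'Adderio, "On isoperimetric profiles of algebras," arXiv:0808.2219.

¹¹ H. Buhrman, R. Cleve, J. Watrous and R. de Wolf, "Quantum fingerprinting," Phys. Rev. Lett. 87, 167902 (2001).

¹² R. Chao, B. W. Reichardt, C. Sutherland and T. Vidick, "Overlapping qubits," arXiv:1701.01062.

¹³ N. Alon, "Problems and results in extremal combinatorics I," Discrete Math. 273, 31–53 (2003).

¹⁴ G. Petridis, "New proofs of Plünnecke-type estimates for product sets in groups," Combinatorica 32, 721–733 (2012).

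¹⁵ C. Lecouvey, "Plünnecke and Kneser type theorems for dimension estimates," arXiv:1109.0134.

¹⁶ D. Kazhdan and A. Polishchuk, "Almost invariant subspaces and operators," arXiv:2107.08085.

¹⁷ A. Polishchuk and J. Ryan, "Almost invariant elements in modular lattices and subspaces," arXiv:2612.00906.

¹⁸ M. Aka, E. Breuillard, L. Rosenzweig and N. de Saxcé, "Diophantine approximation on matrices and Lie groups," arXiv:1603.03800.

¹⁹ A. E. Hurd and P. A. Loeb, *An Introduction to Nonstandard Real Analysis* (Academic Press, Orlando, 1985).
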